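\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\pone}{\mathbb{P}^{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vf}{\varphi}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Landen transformations along Julia sets]
{Rational Landen transformations along Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rational Landen transformation is the direct image of a $1$-form under a
particular quadratic map, and its iterates converge for holomorphic forms. We
determine all rational maps for which this holds and study how much regularity
the form needs. Unless the critical orbits accumulate on the whole boundary of
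an immediate basin, the critical H\"older exponent is $\dim J-1$, where $J$ is
the Julia set. For uniform convergence on $J$ we give a necessary and
sufficient condition, valid for every rational map and every modulus of
continuity.
\end{abstract}

\maketitle

\section{Introduction}

A Landen transformation changes the parameters of an integral without changing
its value. The classical example, due to Landen and Gauss, is the map
$(a,b)\mapsto((a+b)/2,\sqrt{ab})$, which preserves
\[
\int_0^{\pi/2}\frac{d\theta}{\sqrt{a^2\cos^2\theta+b^2\sin^2\theta}} .
\]
Its iterates drive the integrand to a constant, and so they evaluate the
integral. Boros and Moll \cite{BM} found such transformations for even rational
integrands; the subject is surveyed in \cite{MM2}.

Hubbard and Moll \cite{HM} identified the rational transformation, up to a
rescaling, with the direct image under $R_2(z)=(z^2-1)/(2z)$. For any rational
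map $f$, the direct image is given by
\begin{equation}\label{defL}
f_*(g\,dz)=(Lg)\,dz,\qquad Lg(w)=\sum_{f(z)=w}\frac{g(z)}{f'(z)} .
\end{equation}
They proved the following.

\begin{Thm}[Hubbard and Moll]\label{thmHM}
If the $1$-form $\vf$ is holomorphic near $\R\cup\{\infty\}$, then, uniformly
near this circle,
\[
\lim_{n\to\infty}(R_2)_*^{\,n}\vf=
\frac1\pi\left(\int_{-\infty}^{\infty}\vf\right)\frac{dz}{1+z^2}.
\]
\end{Thm}

Manna and Moll \cite{MM1} obtained convergence of order $k$ by using a conjugate
of $z^k$ in place of $R_2$. The resulting maps on coefficients are studied in
\cite{JKS}. For other maps, $L$ is known as a Ruelle operator. On spaces of
holomorphic functions its spectrum was computed by Bandtlow, Just and
Slipantschuk \cite{BJS} for expanding Blaschke products. Levin, Sodin and
Yuditskii \cite{LSY} had treated rational weights, again on holomorphic
functions, for maps whose Fatou set consists of attracting basins. On H\"older
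spaces there are estimates for the essential spectral radius when the map is
expanding \cite{Ru2,GL}. These suggest the exponent found below in the
hyperbolic case, but they do not apply when the Julia set contains critical
points.

We ask here for which maps and for which forms Theorem \ref{thmHM} is true. Let
$f$ have degree at least $2$ and Julia set $J\ne\pone$. A \emph{form} will be an
expression $\vf=g\,dz$ defined near $J$, with $g$ not necessarily holomorphic.
Call $f$ \emph{admissible} if $\pone\setminus J$ is the union of the basins
$A_1,\dots,A_q$ of attracting or superattracting fixed points $p_1,\dots,p_q$.
No condition is placed on the critical points in $J$. The general version of the
limit above is
\begin{equation}\label{limit}
\lim_{n\to\infty}f_*^{\,n}\vf=\frac1{2\pi i}\sum_{j=1}^q
\left(\int_{\partial A_j}\vf\right)\frac{dz}{z-p_j},
\end{equation}
where a term with $p_j=\infty$ is omitted. For $R_2$ the basins are the two
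half-planes, the fixed points are $\pm i$, and \eqref{limit} is Theorem
\ref{thmHM}.

Theorem \ref{thmhol} shows that the iterates converge for all holomorphic forms
exactly when $f$ is admissible. The principal result, Theorem \ref{thmmain},
concerns H\"older forms and an arbitrary admissible map. If the boundary of each
immediate basin has a point outside the closure of the postcritical set, then
\begin{center}
\eqref{limit} holds on $C^\alpha$ for $\alpha>\dim_HJ-1$, and fails for
$\alpha<\dim_HJ-1$.
\end{center}
Without this hypothesis we prove the same statement with the upper box dimension
in the first inequality. We do not decide the exponents between the two bounds,
should these differ.

Theorem \ref{thmunif} settles uniform convergence on $J$, for all rational maps
and all moduli of continuity $\omega$. For example, if $f$ is admissible and
hyperbolic, $q\ge2$ and $\delta=\dim_HJ>1$, the exact condition is
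\[
\int_0^1\frac{\omega(s)}{s^{\delta}}\,ds<\infty .
\]

\section{The direct image and the Cauchy kernel}

Unless stated otherwise, $f$ is admissible and the coordinate is chosen so that
$p_1=\infty$. Then $J$ is a compact subset of $\C$. Each $A_j$ is completely
invariant and has boundary $J$; we use \cite{Mi} for such standard facts. Let $P$
be the closure of the union of the forward orbits of the critical values. It
contains every $p_j$. Put
\[
\Omega=\pone\setminus\{p_1,\dots,p_q\},\qquad D(z)=\dist(z,J),\qquad
f^\infty=p_j\ \text{ on } A_j .
\]
Area is denoted by $m$, and $1/(w-\infty)=0$. The letters $C,c$ stand for
positive constants independent of $n$, and $a\asymp b$ means $cb\le a\le Cb$.

If $K\subset\Omega$ is compact, the sets $f^{-n}(K)$ are uniformly bounded and
eventually lie in any given neighborhood of $J$. Hence the limiting behavior of
$L^ng$ on $K$ depends only on the germ of $g$ along $J$. Whenever convenient we
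multiply $g$ by a smooth cutoff and assume that it is supported in $\{D\le1\}$.

A \emph{modulus of continuity} is a continuous, concave, nondecreasing function
$\omega\ge0$ on $[0,\infty)$ that vanishes exactly at $0$. Let $C^\omega$ be the
Banach space of bounded functions on $\C$ with
\[
[g]_\omega=\sup_{z\ne z'}\frac{|g(z)-g(z')|}{\omega(|z-z'|)}<\infty ,
\]
normed by $\|g\|_\omega=\|g\|_\infty+[g]_\omega$. We write $C^\alpha$ when
$\omega(s)=s^\alpha$. The corresponding classes of forms near $J$ do not depend
on the coordinate. Fix a smooth radial function $\eta\ge0$ of integral $1$,
supported in the open unit disc, and put $\eta_s(z)=s^{-2}\eta(z/s)$.

For a Lipschitz function $g$ of compact support, the integrals in \eqref{limit}
are defined by Stokes' formula:
\begin{equation}\label{defr}
r_j(g)=\frac1{2\pi i}\int_{\partial A_j}g\,dz:=\frac1\pi\int_{A_j}\db g\,dm,
\qquad \Pi g(w)=\sum_{j=2}^q\frac{r_j(g)}{w-p_j}.
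\end{equation}
The numbers $r_j(g)$ depend only on the germ of $g$. Their sum is zero if
$m(J)=0$ or if $g$ is holomorphic near $J$. For less regular $g$ we set
$r_j(g)=\lim_k r_j(g*\eta_{2^{-k}})$. We say that \emph{the iteration converges
for $g$} if these limits exist and $L^ng\to\Pi g$, both in
$L^1_{\rm loc}(\Omega)$ and uniformly on compact subsets of $\pone\setminus P$.

Our starting point is the action of $L$ on the Cauchy kernel, a device used in
\cite{LSY}.

\begin{Lem}\label{lemcauchy}
Let $g(z)=\int(z-\zeta)^{-1}d\mu(\zeta)$, where $\mu$ is a compactly supported
complex measure and the integral converges absolutely for every $z$. If $w\in\C$
is a regular value of $f^n$, then
\begin{equation}\label{cauchy}
L^ng(w)=\int\frac{d\mu(\zeta)}{w-f^n(\zeta)} .
\end{equation}
This applies to every Lipschitz function $g$ of compact support, with
$d\mu=\pi^{-1}\db g\,dm$. For such $g$ and compact $K\subset\Omega$,
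\begin{equation}\label{mass}
\|L^ng\|_{L^1(K)}\le C_K\int|\db g|\,dm ,
\end{equation}
and if $m(J)=0$ then $L^ng\to\Pi g$ in $L^1(K)$.
\end{Lem}

\begin{proof}
The two sides of
\begin{equation}\label{partial}
\frac1{w-f^n(\zeta)}=\sum_{f^n(z)=w}\frac1{(f^n)'(z)\,(z-\zeta)}
\end{equation}
are rational in $\zeta$, have the same polar parts, and vanish at $\infty$. So
they are equal, and integration against $\mu$ gives \eqref{cauchy}. The
representation of Lipschitz functions is the Cauchy--Pompeiu formula. The map
$x\mapsto1/(\,\cdot\,-x)$ is continuous, hence bounded, from $\pone$ to
$L^1(K)$. This gives \eqref{mass}. If $m(J)=0$, then $f^n\to f^\infty$ almost
everywhere, and dominated convergence gives the last assertion.
\end{proof}

Call a disc $B$ with center $w_0$ \emph{regular} if the concentric disc $2B$
misses $P$. Every branch $\sigma$ of every $f^{-n}$ is then univalent on $2B$.
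Put $\rho_\sigma=|\sigma'(w_0)|$. By Koebe's theorems, $|\sigma'|\asymp\rho_\sigma$
on $B$, the diameter of $\sigma(B)$ is comparable to $\rho_\sigma$, and the image
of a fixed subdisc of $B$ contains a disc of radius $c\rho_\sigma$. Define
\begin{equation}\label{defE}
E_n(w_0)=\sum_{f^n(z)=w_0}\frac1{|(f^n)'(z)|}\,
\omega\!\left(\frac1{|(f^n)'(z)|}\right)
=\sum_\sigma\rho_\sigma\,\omega(\rho_\sigma).
\end{equation}

\begin{Lem}\label{lemnear}
Let $g\in C^\omega$ and let $B$ be a regular disc with center $w_0$. There are
holomorphic functions $h_n$ on $B$ such that
\[
|L^ng-h_n|\le C[g]_\omega E_n(w_0)\quad\text{on }B,
\]
where $C$ depends only on the radius of $B$. If $E_n(w_0)\to0$ and
$L^ng\to\Pi g$ in $L^1(B)$, the convergence is uniform near $w_0$.
\end{Lem}

\begin{proof}
We have $L^ng=\sum(g\circ\sigma)\sigma'$. Take $h_n=\sum g(\sigma(w_0))\sigma'$,
and use $\omega(Cs)\le C\omega(s)$ for $C\ge1$. Under the last hypotheses
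$h_n\to\Pi g$ in $L^1(B)$, and therefore locally uniformly in $B$.
\end{proof}

\section{The admissible branched covers}

The direct image preserves holomorphic forms, also over the critical values
\cite[Lemma 1]{HM}. The sufficiency in the next theorem is close to the results
of \cite{LSY,BJS}; we include its short proof.

\begin{Thm}\label{thmhol}
Let $f$ be a rational map of degree at least $2$ with $J\ne\pone$. The sequence
$f_*^{\,n}\vf$ converges uniformly on $J$ for every $\vf$ holomorphic near $J$ if
and only if $f$ is admissible. In that case \eqref{limit} holds uniformly on
compact subsets of $\Omega$, with error $O(\theta^n)$ for some $\theta<1$. If $f$
has local degree at least $\ell\ge2$ at every $p_j$, the error is
$O(\theta^{\ell^n})$.
\end{Thm}

\begin{proof}
Let $f$ be admissible. After a cutoff, $\db g$ is supported in a compact set
$S\subset\C\setminus J$. By \eqref{cauchy},
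\[
L^ng(w)-\Pi g(w)=\frac1\pi\int_S\db g(\zeta)
\left(\frac1{w-f^n(\zeta)}-\frac1{w-f^\infty(\zeta)}\right)dm(\zeta).
\]
For $w$ in a compact subset of $\Omega$ and $n$ large, this is bounded by a
constant times the largest spherical distance between $f^n$ and $f^\infty$ on
$S$. That distance decays at the stated rates.

For the converse, let $a,b\notin J$. Let $\vf_{a,b}$ be the rational form whose
only poles are simple ones at $a$ and $b$, with residues $1$ and $-1$, and put
$\vf_{a,a}=0$. The direct image adds residues along fibers and does not raise
the order of a pole, so $f_*\vf_{a,b}=\vf_{f(a),f(b)}$.

Suppose that $a\ne b$ and that $(f^n(a),f^n(b))\to(a,b)$ along a subsequence.
The limit of $f_*^{\,n}\vf_{a,b}$ on the infinite set $J$ then equals both
$\vf_{a,b}$ and $\vf_{f(a),f(b)}$. Hence $f(a)=a$. This excludes Siegel discs,
Herman rings, and attracting cycles of period greater than $1$.

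Suppose that $f$ has a parabolic point. Passing to an iterate and changing the
coordinate, assume that $f(z)=z+\kappa z^2+\cdots$. Let $a_n=f^n(a)$ and
$b_n=f^n(b)$ tend to $0$. Then $\vf_{a_n,b_n}\to0$ at each point of
$J\setminus\{0\}$. The limit is continuous on $J$, and $0$ is not isolated in
$J$. So the value at $0$, which is $1/b_n-1/a_n$, must tend to $0$. If
$\kappa\ne0$, take $b=f(a)$; the value tends to $-\kappa$. If $\kappa=0$, take
orbits with different attracting directions; the value tends to $\infty$. Both
cases are contradictory.

By Sullivan's theorem that there are no wandering domains, and the
classification of periodic Fatou components, $f$ is admissible.
\end{proof}

The forms $\vf$ and $f_*\vf$ have the same limit, and so the same integrals over
$\partial A_j$. Thus every admissible map provides a convergent rational Landen
transformation.

\medskip

\noindent
{\bf Example 1}. Let $f(z)=z^2+\kappa$ with $\kappa$ small. Then $J$ is a Jordan
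curve around the fixed point $p=(1-\sqrt{1-4\kappa})/2$. If the denominator has
no zero on $J$, the integral
\[
I=\oint_J\frac{b_0z+b_1}{z^2+a_1z+a_2}\,dz
\]
is unchanged by
\begin{align*}
a_1^+&=2(a_2-\kappa)-a_1^2, & a_2^+&=(a_2-\kappa)^2+\kappa a_1^2,\\
b_0^+&=b_0, & b_1^+&=(a_2-\kappa)b_0-a_1b_1 .
\end{align*}
Under iteration the integrand tends to $I/(2\pi i(z-p))$.

\section{The convergence of $f_*^{\,n}\vf$ for H\"older forms}

We now drop the assumption that $\vf$ is holomorphic. Hausdorff measure of
dimension $t$ is denoted by $\mathcal H^t$.

\begin{Thm}\label{thmmain}
Let $f$ be admissible and let $0<\alpha<1$.

{\rm(a)} The iteration converges for every $g\in C^\alpha$ if
\begin{equation}\label{summable}
\int_{D\le2}D^{\alpha-1}\,dm<\infty ,
\end{equation}
the integrand being infinite on $J$. This condition holds whenever $1+\alpha$
exceeds the upper box dimension of $J$.

{\rm(b)} If $\mathcal H^{1+\alpha}(J)>0$, the iteration fails to converge for
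some $g\in C^\alpha$. If also $m(J)=0$, then for some $g\in C^\alpha$ the sequence
$L^ng$ has no limit at all, even in the sense of distributions on $\Omega$.

{\rm(c)} Suppose that the boundary of the immediate basin of each $p_j$ has a
point outside $P$. Then the iteration converges on all of $C^\alpha$ if
$\alpha>\dim_HJ-1$, and it does not if $\alpha<\dim_HJ-1$. If moreover $q\ge2$,
it converges on all of $C^\alpha$ if and only if \eqref{summable} holds.
\end{Thm}

Conditions of the type \eqref{summable} are used by Harrison and Norton
\cite{HN} to integrate H\"older forms over fractal boundaries; see also Kats
\cite{Ka}. The function used for (b) is the one that appears in Dolzhenko's
theorem on removable singularities \cite{Do}.

The proof takes four lemmas. The first rests on a bound for $L^n$ which is
uniform in $n$ and uses no expansion. Put
\[
V(s)=\int_{D\le2}\frac{s}{s+D}\,dm,\qquad s_k=2^{-k}.
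\]

\begin{Lem}\label{lemsuff}
If $\sum_k\omega(s_k)V(s_k)/s_k<\infty$, then for every $g\in C^\omega$ the
numbers $r_j(g)$ exist and $L^ng\to\Pi g$ in $L^1_{\rm loc}(\Omega)$.
\end{Lem}

\begin{proof}
Since $V\ge m(J)$ and $\omega(s_k)/s_k\ge\omega(1)$, we have $m(J)=0$. Fix a
compact set $K\subset\Omega$ with nonempty interior. The map $f^n$ omits $J$ on
the disc of radius $D(z)$ about $z$. By the theorems of Montel and Marty,
\begin{equation}\label{montel}
|(f^n)'(z)|\le C/D(z)\qquad\text{if }f^n(z)\in K .
\end{equation}

Let $u$ be supported in $\{D\le2\}$, with $|u|\le s$ and $\Lip u\le1$. We claim
that
\begin{equation}\label{key}
\|L^nu\|_{L^1(K)}\le C\,V(s)\qquad\text{for all }n .
\end{equation}
Let $\chi=\max(0,\min(1,2-D/s))$. The function $\chi u$ is $2$-Lipschitz and is
supported in $\{D\le2s\}$, so \eqref{mass} bounds its contribution by $CV(s)$.
The function $v=(1-\chi)u$ vanishes on $\{D\le s\}$. A change of variables and
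\eqref{montel} give
\[
\int_K|L^nv|\,dm\le\int_{f^{-n}(K)}|v|\,|(f^n)'|\,dm
\le C\int_{s<D\le2}\frac sD\,dm\le CV(s).
\]
This proves \eqref{key}.

Now let $g$ be supported in $\{D\le1\}$. Write $g=\sum_{k\ge0}g_k$, where
$g_0=g*\eta_1$ and $g_k=g*\eta_{s_k}-g*\eta_{s_{k-1}}$. Then
\[
|g_k|\le C\omega(s_k),\qquad \Lip g_k\le C\omega(s_k)/s_k .
\]
The series converges uniformly, so $L^ng=\sum L^ng_k$ in $L^1(K)$ for each $n$.
By \eqref{key}, the norm of the $k$th term is at most $C\omega(s_k)V(s_k)/s_k$,
independently of $n$. By Lemma \ref{lemcauchy}, that term tends to $\Pi g_k$.
Therefore $\sum\Pi g_k$ converges in $L^1(K)$ and is the limit of $L^ng$. Its
partial sums are $\Pi(g*\eta_{s_k})$. They lie in a space of finite dimension, so
their coefficients converge, and the sum is $\Pi g$.
\end{proof}

The next two lemmas will detect divergence. The first is a version of Schur's
theorem on weak convergence in $\ell^1$, with the usual category proof.

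\begin{Lem}\label{lemschur}
Assume that $\omega(s)/s\to\infty$ as $s\to0$. Let $\lambda_n$ be linear
functionals on $C^\omega$, each continuous for the supremum norm. Suppose that
$\lambda_n(g)$ converges for all $g\in C^\omega$, with limit $0$ when $g$ is
Lipschitz. Then for each $\eps>0$ there are $N$ and $\tau>0$ such that
\[
|\lambda_n(u)|\le\eps\qquad\text{if }n\ge N,\quad [u]_\omega\le1,\quad
\|u\|_\infty\le\tau .
\]
Consequently $\lambda_n(g)\to0$ for all $g\in C^\omega$.
\end{Lem}

\begin{proof}
The set $X=\{g\in C^\omega:[g]_\omega\le2\}$ is complete in the supremum metric.
It is the union of the closed sets
\[
X_N=\{g\in X:|\lambda_n(g)-\lambda_k(g)|\le\eps/2\ \text{ for all }n,k\ge N\}.
\]
So some $X_N$ has an interior point $g_0$ relative to $X$. After mollifying $g_0$
and multiplying by a number slightly less than $1$, we may assume that $g_0$ is
Lipschitz and $[g_0]_\omega<2$. Choose $s_*>0$ with $s\Lip g_0\le\omega(s)$ for
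$s\le s_*$, and take $2\tau\le(2-[g_0]_\omega)\omega(s_*)$.

Let $u$ be as in the statement. Treating distances below and above $s_*$
separately, we find $g_0+u\in X$. For $\tau$ small, $g_0+u\in X_N$, and hence
$|\lambda_n(u)-\lambda_k(u)|\le\eps$ for $n,k\ge N$. Apply this to $u*\eta_s$, and
let first $k\to\infty$ and then $s\to0$. This gives $|\lambda_n(u)|\le\eps$. For
the last assertion, normalize $[g]_\omega\le1/2$ and take $u=g-g*\eta_s$ with $s$
small.
\end{proof}

\begin{Lem}\label{lemtest}
Suppose that a disc of radius $s$ contains two discs of radius $cs$, one inside
$A_j$ and one disjoint from $A_j$. Then there is a function $u$ vanishing outside
the large disc, with $\Lip u\le1$, $|u|\le s$ and $r_j(u)\ge c^3s^2/12$.
\end{Lem}

\begin{proof}
Let $a\in A_j$ and $b$ be the centers of the small discs. Put
\[
\psi(z)=\max(0,cs-|z|),\qquad v(z)=\int_0^1\psi\bigl(z-a-x(b-a)\bigr)\,dx .
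\]
The real function $v$ has the required support and bounds. Its derivative along
the vector $b-a$ is $\psi(z-a)-\psi(z-b)$. The integral of this derivative over
$A_j$ is $\pi c^3s^3/3$. Since $|b-a|\le2s$,
\[
|r_j(v)|=\frac1{2\pi}\left|\int_{A_j}\nabla v\,dm\right|\ge\frac{c^3s^2}{12}.
\]
Multiply $v$ by a suitable number of modulus $1$.
\end{proof}

The last lemma compares \eqref{summable} with the Poincar\'e series
\[
\Sigma_t(w)=\sum_{n\ge0}\ \sum_{f^n(z)=w}|(f^n)'(z)|^{-t},\qquad w\notin P .
\]
Such comparisons go back to Bishop \cite{Bi} and Graczyk and Smirnov \cite{GS}.
Avila and Lyubich \cite{AL1} identified the exponent of this series with the
least exponent of a conformal measure for a large class of maps. We prove the
versions of these facts that we need.

\begin{Lem}\label{lempoin}
Let $1<t<2$. If the immediate basin of each $p_j$ contains a point $x\notin P$
with $\Sigma_t(x)<\infty$, then $\int_{0<D\le2}D^{t-2}\,dm<\infty$.
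\end{Lem}

\begin{proof}
In the Fatou set, $P$ can accumulate only at the $p_j$. So $G\setminus P$ is
connected for each Fatou component $G$. By Koebe's theorem, if $\Sigma_t$ is
finite at one point of $G\setminus P$, it is locally bounded there. This applies
to the immediate basins. Any other $G$ is mapped onto an immediate basin by some
$f^k$, and $\Sigma_t(x)\le|(f^k)'(x)|^t\,\Sigma_t(f^k(x))$ when $f^k(x)\notin P$.
Hence $\Sigma_t$ is locally bounded outside $J\cup P$.

Let $T$ be a union of small discs about the $p_j$ with $f(\overline T)\subset T$.
The set $K=f^{-1}(\overline T)\setminus T$ is compact in $\Omega\setminus J$, and
every orbit that starts outside $J\cup T$ meets it. Cover $K$ by finitely many
discs $\Delta$ such that $2\Delta\subset\Omega\setminus J$ and $2\Delta$ meets $P$
at most in its center. It is enough to bound
$\sum_n\int_{f^{-n}(\Delta)}D^{t-2}\,dm$ for each of them.

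Let $U\subset U'$ be components of $f^{-n}(\Delta)$ and $f^{-n}(2\Delta)$. Both
are topological discs, and $f^n$ is ramified on $U'$ at most at one point. The
center of $\Delta$ is not periodic, so an orbit leading to it visits each
critical point at most once. The degree of $f^n$ on $U'$ is therefore bounded
independently of $n$. It follows that the annulus $U'\setminus\overline U$, which
separates $U$ from $J\cup\{\infty\}$, has modulus bounded below. Thus
$D\ge c\diam U$ on $U$. By H\"older's inequality and the bound on the degree,
\[
\int_UD^{t-2}\,dm\le C(\operatorname{length}\partial U)^t
\le C\int_{\partial\Delta}\ \sum_{z\in\partial U,\ f^n(z)=w}|(f^n)'(z)|^{-t}\,|dw| .
\]
The sum over all $U$ and $n$ is at most
$C\int_{\partial\Delta}\Sigma_t\,|dw|<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
(a) Splitting the sum at $s_k=D$ gives
\[
\sum_k\frac{s_k^\alpha}{s_k+D}\le CD^{\alpha-1}.
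\]
So \eqref{summable} implies the hypothesis of Lemma \ref{lemsuff}, and we have
convergence in $L^1_{\rm loc}(\Omega)$. Let $w_0\notin P$ be the center of a
regular disc $B$. By Koebe's theorem and \eqref{montel},
\[
E_n(w_0)=\sum_\sigma\rho_\sigma^{1+\alpha}
\le C\int_{f^{-n}(B)}|(f^n)'|^{1-\alpha}\,dm
\le C\int_{f^{-n}(B)}D^{\alpha-1}\,dm .
\]
This tends to $0$, because $m(J)=0$ and $f^{-n}(B)$ eventually lies in any
neighborhood of $J$. Lemma \ref{lemnear} gives uniform convergence near $w_0$.

If the upper box dimension is less than $1+\alpha$, then
$m\{D\le s\}\le Cs^{2-\gamma}$ for $s\le2$ and some $\gamma<1+\alpha$. This
implies \eqref{summable}.

\smallskip

(b) Frostman's lemma provides a probability measure $\mu$ on $J$ which gives mass
at most $Cs^{1+\alpha}$ to every disc of radius $s$. Put
$g(z)=\int(z-\zeta)^{-1}d\mu(\zeta)$. Summation over dyadic annuli shows that the
integral converges absolutely, that $g$ is bounded, and that
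\[
|g(z)-g(z')|\le\int\frac{|z-z'|\,d\mu(\zeta)}{|z-\zeta|\,|z'-\zeta|}
\le C|z-z'|^\alpha .
\]
Let $\chi$ be smooth, compactly supported in $\Omega$, and equal to $1$ on $J$.
Put $\lambda_n(u)=\int L^nu\;\db\chi\,dm$. By \eqref{cauchy} and the
Cauchy--Pompeiu formula,
\[
\lambda_n(g)=-\pi\int\chi(f^n(\zeta))\,d\mu(\zeta)=-\pi\qquad\text{for all }n .
\]
So $L^ng$ cannot tend to a function holomorphic on $\Omega$.

If $m(J)=0$, then $\lambda_n(u)\to0$ for Lipschitz $u$, by Lemma \ref{lemcauchy}.
Since $\lambda_n(g)$ does not tend to $0$, Lemma \ref{lemschur} shows that
$\lambda_n(u)$ diverges for some $u\in C^\alpha$.

\smallskip

(c) The failure for $\alpha<\dim_HJ-1$ follows from (b). For the other assertions
put $t=1+\alpha$ and fix $j$. Take a regular disc $B$ centered at a boundary
point $w_0$ of the immediate basin of $p_j$. Take a disc $B'\subset B$ in this
basin, with center $x$, so small that $f^n(B')\cap B'=\emptyset$ for all $n\ge1$.

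Let $\sigma$ range over the branches on $2B$ of all the $f^{-n}$, $n\ge0$. The
numbers $\rho_\sigma$ are bounded above, and
$\Sigma_t(x)\asymp\sum_\sigma\rho_\sigma^t$. Each $\sigma(B)$ lies in a disc
$B_\sigma$ of radius $C\rho_\sigma$. The sets $\sigma(B')\subset B_\sigma$ are
pairwise disjoint and have area comparable to $\rho_\sigma^2$. Hence
\begin{equation}\label{overlap}
\text{each point lies in at most $C$ discs $B_\sigma$ with $s\le\rho_\sigma<2s$},
\end{equation}
with $C$ independent of $s$.

Suppose that $t>\dim_HJ$, so that $m(J)=0$. We use a theorem of Denker and
Urba\'nski \cite{DU}, completed by Przytycki \cite{Pr}: every rational map has a
conformal measure of some exponent $\gamma\le\dim_HJ$. This is a probability
measure $\nu$ on $J$ such that $\nu(f(Y))=\int_Y|f'|^\gamma d\nu$ for each Borel
set $Y\subset J$ on which $f$ is injective. Some iterate maps $B\cap J$ onto $J$,
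so $\nu(B)>0$. It follows that $\nu(B_\sigma)\ge c\rho_\sigma^\gamma$. By
\eqref{overlap}, at most $Cs^{-\gamma}$ branches satisfy $s\le\rho_\sigma<2s$.
Since $t>\gamma$, we get $\Sigma_t(x)<\infty$. This holds for each $j$, so Lemma
\ref{lempoin} gives \eqref{summable}, and (a) applies.

Finally, suppose that $q\ge2$ and that the iteration converges on all of
$C^\alpha$. Then $m(J)=0$ by (b). Apply the uniform boundedness principle to
$L^n:C^\alpha\to L^1(B)$. It gives $|r_j(u)|\le C\|u\|_{C^\alpha}$ for all
Lipschitz $u$ of compact support; for $j=1$ we use $\sum_ir_i=0$.

The disc $B$ meets every basin, and the basins are completely invariant. So Lemma
\ref{lemtest} applies to each $B_\sigma$, with a uniform constant. It yields
$1$-Lipschitz functions $u_\sigma$, vanishing outside $B_\sigma$, with
$r_j(u_\sigma)\ge c\rho_\sigma^2$. Let $u=\sum\rho_\sigma^{\alpha-1}u_\sigma$, the
sum being over any finite set of branches. By \eqref{overlap}, the part of $u$
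with $s\le\rho_\sigma<2s$ is bounded by $Cs^\alpha$ and has Lipschitz constant at
most $Cs^{\alpha-1}$. Summing over dyadic $s$ bounds $\|u\|_{C^\alpha}$
independently of the finite set. As $r_j(u)\ge c\sum\rho_\sigma^t$, we again get
$\Sigma_t(x)<\infty$. Lemma \ref{lempoin} gives \eqref{summable}.
\end{proof}

\noindent
{\bf Note}. By (a) and (b), the critical exponent is $\dim_HJ-1$ whenever the
Hausdorff and box dimensions of $J$ agree, whatever $P$ may be. They agree for
Collet--Eckmann maps \cite{GS}.

\medskip

\noindent
{\bf Example 2}. The map $R_2$ is Newton's method for $z^2+1$. Newton's method for
$z^3-1$ is $f(z)=(2z^3+1)/(3z^2)$. It is admissible with $q=3$, and its critical
point $0$ lies in $J$. The set $P$ consists of $\infty$ and the cube roots of
unity. Thus all of part (c) applies, after a change of coordinate, although $f$
is not hyperbolic.

\medskip

\noindent
{\bf Example 3}. Avila and Lyubich \cite{AL2} constructed Feigenbaum quadratic
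polynomials with $m(J)>0$. They are admissible with $q=1$. The direct images of a
holomorphic form tend to $0$ like $\theta^{2^n}$, but \eqref{limit} fails on
$C^\alpha$ for every $\alpha<1$.

\section{Uniform convergence on the Julia set}

The convergence in Theorem \ref{thmHM} is uniform on the path of integration. For
this mode of convergence we can give the answer in every case.

\begin{Thm}\label{thmunif}
Let $f$ be any rational map of degree at least $2$, let $\delta=\dim_HJ$, and let
$\omega$ be any modulus of continuity. The following are equivalent.

{\rm(a)} For every form $\vf$ of class $C^\omega$, the forms $f_*^{\,n}\vf$ are
continuous on $J$ and converge uniformly on $J$.

{\rm(b)} The map $f$ is admissible and hyperbolic, and one of the following
holds:
\begin{enumerate}
\item[(i)] $\delta\le1$;
\item[(ii)] $\delta>1$, $q\ge2$ and $\int_0^1\omega(s)s^{-\delta}\,ds<\infty$;
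\item[(iii)] $\delta>1$, $q=1$ and $E_n(w)\to0$ for some, equivalently every,
$w\in J$.
\end{enumerate}
When these conditions hold, \eqref{limit} is valid uniformly on compact subsets
of the neighborhood $\pone\setminus P$ of $J$.
\end{Thm}

\begin{proof}
\emph{Reduction to hyperbolic maps.} Assume (a), and suppose that $J$ contains a
critical point. Choose local coordinates in which $f$ is $w=z^\ell$, $\ell\ge2$.
Since $J$ has no isolated points, there is a bounded Lipschitz function $\psi$ on
$\R$ such that $\psi(\log|z|)$ vanishes outside a small disc and takes both values
$0$ and $1$ at points of $J$ arbitrarily close to $0$. The form
$\vf=\psi(\log|z|)\,\bar z\,dz$ is Lipschitz, and
\[
f_*\vf=\psi\bigl(\ell^{-1}\log|w|\bigr)\,|w|^{2/\ell}\,\frac{dw}{w}
\]
has no limit along $J$ at $w=0$. This contradicts (a). So $J$ contains no
critical point, and in particular $J\ne\pone$. By Theorem \ref{thmhol}, $f$ is
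admissible. Every critical point is then attracted to some $p_j$, and $f$ is
hyperbolic.

From now on $f$ is admissible and hyperbolic, with $p_1=\infty$. Then $|(f^n)'|$
tends to infinity uniformly on $J$. By Sullivan \cite{Su}, $\delta<2$, and the
$\mathcal H^\delta$-measure of the part of $J$ within distance $s\le1$ of a point
of $J$ is comparable to $s^\delta$. With Koebe's theorem this gives
\begin{equation}\label{regular}
m\{D\le s\}\asymp s^{2-\delta},\qquad
\sum_{f^n(z)=w}|(f^n)'(z)|^{-\delta}\asymp1\quad(w\in J).
\end{equation}
The open set $\pone\setminus P$ is connected. By Koebe's theorem, the values of
$E_n$ on any compact subset are therefore comparable to one another, uniformly in
$n$. The same is true of the sums $\sum|(f^n)'(z)|^{-t}$. We write $E_n$ for the
value at a fixed $w_0\in J$. By Theorem \ref{thmmain}(a), the iteration converges
for every Lipschitz function.

\smallskip

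\emph{The case $\delta\le1$.} By \eqref{regular}, we have
$|L^ng|\le C\|g\|_\infty$ on each compact subset of $\pone\setminus P$. A
continuous $g$ of compact support is the uniform limit of the Lipschitz functions
$g*\eta_{s_k}$. So \eqref{limit} holds for $g$, uniformly on these sets.

\smallskip

\emph{The case $\delta>1$, $q\ge2$.} The condition in (ii) is equivalent to
\begin{equation}\label{dini}
\sum_k\omega(s_k)\,s_k^{1-\delta}<\infty .
\end{equation}
Assume it. By \eqref{regular} and $\delta>1$, we have $V(s)\le Cs^{2-\delta}$, so
Lemma \ref{lemsuff} applies. Also $s\,\omega(s)=o(s^\delta)$, so $E_n\to0$ by
\eqref{regular}. Lemma \ref{lemnear} gives the uniform convergence.

Conversely, assume (a). The uniform boundedness principle gives
$|r_2(u)|\le C\|u\|_\omega$ for Lipschitz $u$ of compact support. All discs of a
fixed small radius centered on $J$ are regular. By compactness, each contains
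discs of a fixed radius in $A_1$ and in $A_2$. Pulling back by a suitable iterate,
we see that every disc of radius $s\le1$ centered on $J$ contains discs of radius
$cs$ in $A_1$ and in $A_2$. There are at least $cs^{-\delta}$ disjoint discs of
radius $s$ centered on $J$. Adding the functions of Lemma \ref{lemtest} for
$s=s_k$, we obtain $u_k$ with
\[
|u_k|\le s_k,\qquad\Lip u_k\le1,\qquad r_2(u_k)\ge c\,s_k^{2-\delta}.
\]

Let $a_k$ be the slope of the chord of $\omega$ over $[s_{k+1},s_k]$, put
$a_{-1}=0$, and let $b_k=a_k-a_{k-1}$. By concavity $b_k\ge0$. On $[0,1]$ the
function $\sum_{k\ge0}b_k\min(s,s_k)$ is the piecewise linear interpolant of
$\omega$ at the points $s_i$, and it is at most $\omega$ everywhere. Hence the sums
$\sum_{k\le N}b_ku_k$ are bounded in $C^\omega$. Applying $r_2$ gives
$\sum b_ks_k^{2-\delta}<\infty$. Since $1<\delta<2$,
\[
\sum_i\omega(s_i)s_i^{1-\delta}
=\sum_kb_k\sum_i\min(s_i,s_k)\,s_i^{1-\delta}
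\le C\sum_kb_ks_k^{2-\delta}.
\]
This proves \eqref{dini}.

\smallskip

\emph{The case $\delta>1$, $q=1$.} Here $\Pi=0$. Assume that $E_n\to0$, and let
$g\in C^\omega$. Fix $s>0$ such that $\{D\le3s\}$ misses $P$, and put
\[
K=\{D\le2s\},\qquad M_n=\max_K|L^ng|,\qquad v_n=(L^ng)*\eta_s .
\]
Convolution with $\eta_s$ reproduces holomorphic functions, and convolution with
$\db\eta_s$ annihilates them. So Lemma \ref{lemnear} gives, on $\{D\le s\}$,
\[
|v_n|\le M_n,\qquad |v_n-L^ng|+|\db v_n|\le CE_n .
\]
Let $\chi$ be smooth, supported in $\{D<s\}$, and equal to $1$ near $J$. Take $N$
so large that $\chi=1$ on $f^{-N}(K)$. For $w\in K$, Lemma \ref{lemcauchy} gives
\[
L^{n+N}g(w)=L^N(\chi v_n)(w)+O(E_n)
=\frac1\pi\int\frac{v_n\,\db\chi}{w-f^N(\zeta)}\,dm(\zeta)+O(E_n).
\]
The implied constants may depend on $N$, and the term with $\chi\,\db v_n$ has
been estimated by \eqref{partial}. Now $f^N\to\infty$ uniformly on the support of
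$\db\chi$. So we can fix $N$ for which
\[
M_{n+N}\le\tfrac12M_n+CE_n\qquad\text{for all }n .
\]
Hence $M_n\to0$. Applying a fixed further power of $L$ extends the convergence to
any compact subset of $\pone\setminus P$.

Conversely, assume (a). If $\omega(s)/s$ is bounded, then $E_n\to0$ by
\eqref{regular}, since $\delta<2$. Otherwise $\omega(s)/s\to\infty$ as $s\to0$,
and Lemma \ref{lemschur} applies to $\lambda_n(g)=L^ng(w_0)$. Let $\sigma$ range
over the branches of $f^{-n}$ at $w_0$. For some $c\le1$ independent of $n$, the
discs of radius $c\rho_\sigma$ about the points $\sigma(w_0)$ are disjoint. Put
\[
u_n(z)=\frac12\sum_\sigma\frac{\omega(\rho_\sigma)}{\sigma'(w_0)}\,
\max\bigl(0,\,c\rho_\sigma-|z-\sigma(w_0)|\bigr).
\]
By concavity each term of the sum has seminorm at most $1$, so
$[u_n]_\omega\le1$. Also $\|u_n\|_\infty\to0$. Lemma \ref{lemschur} shows that
$\lambda_n(u_n)=cE_n/2$ tends to $0$.
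\end{proof}

\noindent
{\bf Example 4}. Let $f$ be admissible and hyperbolic. By \eqref{regular}, the
convergence is uniform on $J$ for all of $C^\alpha$ exactly when
$\alpha>\delta-1$, and for all continuous forms exactly when $\delta\le1$. At the
critical exponent the number of basins matters. Let $\delta>1$ and
\[
\omega(s)=s^{\delta-1}\bigl(\log(1/s)\bigr)^{-\beta}\quad\text{for small }s .
\]
The condition is then $\beta>0$ if $q=1$, and $\beta>1$ if $q\ge2$.

\medskip

\noindent
{\bf Example 5}. Return to $f(z)=z^2+\kappa$. For $\kappa=0$ this map is conjugate
to $R_2$ and $\delta=1$, so Theorem \ref{thmHM} holds for all continuous forms, as
one can also see from Riemann sums. For small $\kappa\ne0$, Ruelle \cite{Ru1}
showed that
\[
\delta=1+\frac{|\kappa|^2}{4\log2}+o(|\kappa|^2).
\]
So an arbitrarily small perturbation of the Landen map destroys convergence for
some continuous forms, and the critical H\"older exponent is asymptotic to
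$|\kappa|^2/(4\log2)$.

\end{document}
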